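\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,lmodern,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}^2}
\newcommand{\Hbar}{\overline{\mathbf{H}}{}^2}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Xhat}{\hat{\mathbf{X}}}
\newcommand{\Ohat}{\hat{\Omega}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Sbar}{\overline{\Sigma}}
\newcommand{\ibar}{\bar{\iota}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Wm}{\mathcal{W}}
\newcommand{\Xm}{\mathcal{X}}
\newcommand{\UT}{\mathrm{T}^1}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
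\newcommand{\SLpm}{\mathrm{SL}^{\pm}_2(\R)}
\newcommand{\GL}{\mathrm{GL}_3(\R)}
\newcommand{\tr}[1]{{}^t\!#1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Existence and rigidity of compactifications of geodesic flows]
{Existence and rigidity of path structure compactifications of geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable and unstable horocycles of a complete hyperbolic surface $\Sigma$
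define a path structure on $\UT\Sigma$. We prove that this structure embeds in a
closed path structure, flat or not, if and only if $\Sigma$ is convex cocompact,
and that all such embeddings extend smoothly to the same compact manifold with
corners. An embedding with dense image exists if and only if the funnels of
$\Sigma\neq\HH$ can be grouped in pairs of equal lengths, and the geodesic flow
then extends automatically. Two copies of $\UT\Sigma$ always suffice to fill a
closed path structure densely. Finally, every compactified geodesic flow has
circles of fixed points. This gives the optimal form of a theorem of Mion-Mouton,
and answers the two questions that he raised about it.
\end{abstract}

\maketitle

\section{Introduction}

The unit tangent bundle of a complete hyperbolic surface $\Sigma$ is foliated by
stable horocycles and by unstable horocycles. The tangent line fields $E^s$ and
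$E^u$ of these foliations are preserved by the geodesic flow $(g^t)$, and they
span a contact distribution. An ordered pair $\Lm=(E^\alpha,E^\beta)$ of line
fields spanning a contact distribution on a three-manifold is called a
\emph{path structure}. Thus $(g^t)$ acts by automorphisms of the path structure
$\Lm_\Sigma=(E^s,E^u)$.

When $\Sigma$ is not compact, one may try to follow the escaping geodesics inside
a larger manifold. Following \cite{MM}, a \emph{compactification} of
$(\UT\Sigma,\Lm_\Sigma)$ is a closed three-manifold $M$ with a path structure
$\Lm$, together with an isomorphism $\iota$ from $(\UT\Sigma,\Lm_\Sigma)$ onto an
open subset of $(M,\Lm)$. This subset is called a \emph{copy} of $\UT\Sigma$. It
need not be dense, and nothing is assumed about its boundary, nor about $\Lm$ on
its complement. The compactification is \emph{geometrico-dynamical} if $(M,\Lm)$
has a flow $(\varphi^t)$ of automorphisms such that
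$\varphi^t\circ\iota=\iota\circ g^t$.

The main theorem of Mion-Mouton in \cite{MM} provides a geometrico-dynamical
compactification when $\Sigma$ is the quotient of $\HH$ by a Schottky group with
sufficiently large generators. It contains four copies of $\UT\Sigma$ with dense
union, and the escaping orbits converge to circles of fixed points. He asks in
\cite[\S 1.1.1]{MM} whether some compactification, geometrico-dynamical or not,
contains a \emph{dense} copy of $\UT\Sigma$, and whether some compactified flow
has no fixed point, or only isolated ones. In this paper we determine all the
surfaces which admit a compactification, and we answer both questions for each of
them.

\subsection{Existence and rigidity of compactifications}

Let $\Sigma=\Gamma\backslash\HH$, and let $\Lambda\subset\partial\HH$ be the limit
set of $\Gamma$. The surface $\Sigma$ is \emph{convex cocompact} if the surface
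with boundary $\Sbar=\Gamma\backslash(\Hbar\setminus\Lambda)$ is compact.
Equivalently, $\Gamma$ is finitely generated and $\Sigma$ has no cusp.

\begin{theoremintro}\label{thmA}
Let $\Sigma$ be any non-compact complete hyperbolic surface, possibly
non-orientable or of infinite type. The following are equivalent.
\begin{enumerate}
\item $(\UT\Sigma,\Lm_\Sigma)$ has a compactification.
\item $(\UT\Sigma,\Lm_\Sigma,g^t)$ has a geometrico-dynamical compactification.
\item $\Sigma$ is convex cocompact.
\end{enumerate}
\end{theoremintro}

The implication $(3)\Rightarrow(2)$ uses the construction of \cite{MM}, with a
direct argument in place of the ping-pong. The main point is
$(1)\Rightarrow(3)$, which comes from a rigidity statement. We associate to
$\Sigma$ in section \ref{secmodel} an explicit manifold with corners
$\Nbar_\Sigma$ whose interior is $\UT\Sigma$, and to which $\Lm_\Sigma$ and
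$(g^t)$ extend smoothly.

\begin{theoremintro}\label{thmB}
Let $\Sigma$ be a non-compact complete hyperbolic surface, and let
$\iota\colon\UT\Sigma\to M$ be a compactification. Then $\Nbar_\Sigma$ is compact,
and $\iota$ extends to a smooth immersion $\ibar\colon\Nbar_\Sigma\to M$
preserving the path structures. This immersion maps $\partial\Nbar_\Sigma$ onto
the topological boundary of $\iota(\UT\Sigma)$.
\end{theoremintro}

Theorems \ref{thmA} and \ref{thmB} are proved in Paragraph \ref{parextension}.

\subsection{Dense copies}

The ends of a convex cocompact surface other than $\HH$ are funnels. We call
\emph{length} of such an end the length of the closed geodesic bounding the
funnel, and we give length $0$ to the only end of $\HH$. The answer to the first
question of \cite{MM} depends on these lengths.

\begin{theoremintro}\label{thmC}
Let $\Sigma$ be a non-compact convex cocompact hyperbolic surface, and let
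$k\geq1$. The following are equivalent.
\begin{enumerate}
\item Some closed path structure $(M,\Lm)$ contains $k$ disjoint copies of
$(\UT\Sigma,\Lm_\Sigma)$ whose union is dense.
\item The integer $k$ is even, or the ends of $\Sigma$ can be partitioned into
pairs of ends of equal lengths.
\end{enumerate}
Moreover, for any $(M,\Lm)$ as in (1), the geodesic flows of the $k$ copies extend
to a flow of automorphisms of $(M,\Lm)$.
\end{theoremintro}

\begin{remark}
The four copies of \cite{MM} can therefore always be reduced to two, and they can
be reduced to one exactly when each length occurs an even number of times. A dense
copy exists for every hyperbolic cylinder, and for no pair of pants or one-holed
torus. On a surface of negative Euler characteristic the lengths of the funnels
can be prescribed freely. If the number of funnels is even, both answers thus occur
on the same topological surface, and the generic answer is negative.
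\end{remark}

Theorem \ref{thmC} is proved in section \ref{secdense}, where the $k$ surfaces are
even allowed to be different.

\subsection{Dynamics of arbitrary compactifications}

The second question has a negative answer. In fact, the behaviour at infinity
found in \cite{MM} for one compactification is shared by all of them. Let $\Wm^+$
(respectively $\Wm^-$) be the set of points of $\UT\Sigma$ whose positive (resp.
negative) orbit eventually leaves every compact subset, and let $E^c$ be the
direction of the flow.

\begin{theoremintro}\label{thmD}
Let $(M,\Lm,\varphi^t)$ be any geometrico-dynamical compactification of the
geodesic flow of a non-compact complete hyperbolic surface $\Sigma$. Identify
$\UT\Sigma$ with its copy in $M$.
\begin{enumerate}
\item The fixed points of $(\varphi^t)$ in the closure of $\UT\Sigma$ form a
non-empty finite union of immersed circles. In particular, none of them is
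isolated.
\item $\Wm^\pm$ is open and dense in $\UT\Sigma$. For $x\in\Wm^\pm$, the point
$\varphi^{\pm t}(x)$ converges to a fixed point as $t\to+\infty$, locally
uniformly in $x$.
\item For any Riemannian metric on $M$, and for $E=E^c$, $E^\alpha$, $E^\beta$,
the quantity $\frac1t\ln\|\D_x\varphi^t|_E\|$ tends respectively to $-\frac12$,
$-\frac12$, $0$ as $t\to+\infty$ if $x\in\Wm^+$. It tends to $\frac12$, $0$,
$\frac12$ as $t\to-\infty$ if $x\in\Wm^-$.
\item For $t\neq0$, $\varphi^t$ preserves no continuous line field on $M$
transverse to $E^\alpha\oplus E^\beta$.
\end{enumerate}
\end{theoremintro}

This is deduced from Theorem \ref{thmB} in section \ref{secdynamics}.

\subsection{Relations with earlier work}

\subsubsection{Constructions of compactifications}
The use of the space of oriented flags and the manifold $W_\Sigma$ of section
\ref{secmodel} come from \cite[\S 4]{MM}. For a convex cocompact group, the
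properness and the cocompactness needed there can also be extracted from the
theory of domains of discontinuity of Anosov representations \cite{GW,KLP}. We
refer to \cite{Ba} for surface groups acting on the flag space, to \cite{ST} for
oriented flags, and to \cite{GGKW} for compactifications of other locally
homogeneous spaces by this method. These works produce particular quotients of
open subsets of flag manifolds. A closed path structure, however, need not be
flat, and a flat one need not be \emph{Kleinian}, that is a quotient of an open
subset of the flag space \cite{FM}. It is stated in \cite[\S 1.3]{MM} that no
Kleinian compactification contains a dense copy of $\UT\Sigma$, the general case
being left open. Theorem \ref{thmC} shows that the general answer is different.

\subsubsection{Rigidity at the boundary}
The closest results to Theorem \ref{thmB} are those of Frances \cite{Fr} on open
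embeddings of Cartan geometries. He shows that a non-surjective embedding extends
continuously to a non-empty open part of an abstract boundary
\cite[Proposition 2.3]{Fr}, and he deduces a criterion of maximality for Kleinian
manifolds \cite[Theorem 1.12]{Fr}. For conformal Riemannian structures, he proves
that a relatively compact embedding of a Lipschitz domain extends to its
\emph{whole} boundary \cite[Theorem 1.5]{Fr}. Two ideas of Paragraph
\ref{parextension} come from his work: the holonomy group must act properly where
the embedding extends, and the Cartan connection makes the extension smooth.

For path structures, which have rank two, these results leave open the possibility
that $\iota$ extends to a part of the boundary only, while a cusp or an infinite
family of funnels winds around in $M$. To exclude this, we encode a Riemannian
metric of $M$ by an equivariant map to the symmetric space of
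$\mathrm{PGL}_3(\R)$, in the spirit of the surfaces that Epstein \cite{Ep}
associates to conformal metrics. We then show that the domain of the space of
oriented flags which covers $\UT\Sigma$ is thick at all of its points,
\emph{uniformly with respect to all the visual metrics} (Lemma \ref{lemthick}).

\subsection*{Notations and conventions}
Manifolds, path structures and flows are $\Cm^\infty$. Hyperbolic surfaces are
complete and without boundary. They are connected, except in section
\ref{secdense}. Isomorphisms of path structures respect the order of the two line
fields. We denote by $\SLpm$ the group of real $2\times2$ matrices of determinant
$\pm1$, and by $(v|w)$ the matrix with columns $v,w\in\R^2$.

\section{The geodesic flow in the space of oriented flags}\label{secmodel}

\subsection{Oriented flags}\label{parflags}

Let $\Xhat$ be the space of pairs $(d,n)$, where $d$ is a half-line of $\R^3$ and
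$n$ is a half-line of linear forms vanishing on $d$. It carries the path structure
whose $\alpha$-leaves are the circles where $d$ is constant, and whose
$\beta$-leaves are the circles where $n$ is constant. The group $\GL$ acts by
automorphisms through $g(d,n)=(gd,n\circ g^{-1})$. It commutes with the two
automorphisms
\[
\epsilon_+(d,n)=(-d,n),\qquad \epsilon_-(d,n)=(d,-n).
\]
The quotient of $\Xhat$ by $\langle\epsilon_+,\epsilon_-\rangle$ is the
\emph{flag space} $\X=G/P$, where $G=\mathrm{PGL}_3(\R)$ and $P$ is the
upper-triangular subgroup. We denote the projection by $\pi\colon\Xhat\to\X$.

Write $\R^3=\R^2\oplus\R$. We denote $(d,n)$ by $[v,s;w,u]$ if $d$ is spanned by
$(v,s)$ and $n$ by the form $(v',s')\mapsto us'-\det(v',w)$. Each of the non-zero
pairs $(v,s)$ and $(w,u)$ is defined up to a positive factor, and they satisfy
\begin{equation}\label{eqincidence}
\det(v,w)=su.
\end{equation}
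The group $\SLpm$ acts through $A\mapsto\Diag(A,1)$, and it commutes with the flow
$\psi^t=\Diag(1,1,\e^{-t/2})$, whose generator we denote by $\Xm$. In coordinates,
\[
A[v,s;w,u]=[Av,s;(\det A)Aw,u],\qquad
\psi^t[v,s;w,u]=[v,\e^{-t/2}s;w,\e^{t/2}u].
\]
Both actions preserve the signs of $s$ and $u$, whereas $\epsilon_+$ changes the
sign of $s$ only, and $\epsilon_-$ that of $u$ only. We set
\[
Y=\{s>0,\ u>0\},\qquad \Ybar=\{s\geq0,\ u\geq0\}.
\]
The \emph{flip} $\kappa[v,s;w,u]=[w,u;-v,s]$ preserves $Y$, exchanges $E^\alpha$
with $E^\beta$, conjugates $\psi^t$ to $\psi^{-t}$, and conjugates $A\in\SLpm$ to
$(\det A)A$.

\begin{lemma}\label{lemcorners}
\begin{enumerate}
\item The curves $\{w=0\}\subset\{s=0\}$, $\{v=0\}\subset\{u=0\}$ and $\{s=u=0\}$
are pairwise disjoint. Their union is the zero set of $\Xm$.
\item The smooth surface $\{s=0\}$ is everywhere tangent to $E^\alpha$, and is
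tangent to $E^\beta$ exactly along $\{w=0\}$. The smooth surface $\{u=0\}$ is
everywhere tangent to $E^\beta$, and is tangent to $E^\alpha$ exactly along
$\{v=0\}$.
\item $\Ybar$ is a compact manifold with corners, of interior $Y$. At a point of
its boundary, the open cone of inward vectors is a half-space bounded by the
contact plane if $v=0$ or $w=0$. Otherwise, this cone meets the contact plane.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $w=0$ then $u\neq0$, so $s=0$ by \eqref{eqincidence} and $v\neq0$. The case
$v=0$ is symmetric. A point is fixed by $(\psi^t)$ if and only if one of $v,s$ and
one of $w,u$ vanish.

2. The surface $\{s=0\}$ is the preimage of a great circle by the fibration
$(d,n)\mapsto d$, whose fibres are the $\alpha$-leaves. This fibration maps the
$\beta$-leaf of $(d,n)$ diffeomorphically onto the great circle defined by
$\ker n$. The two great circles coincide if $w=0$, and are transverse otherwise.
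The flip gives the second statement.

3. By the first two claims, at a point of $\{s=u=0\}$ the tangent planes of the two
surfaces cut the contact plane exactly along $E^\alpha$ and $E^\beta$. The surfaces
are thus transverse, and each of the four cones that they bound meets the contact
plane. At the other boundary points, the statement is the second claim.
\end{proof}

\subsection{Projection to the closed disc}

We regard $\Hbar$ as the set of half-lines of non-zero positive semi-definite
symmetric $2\times2$ matrices, on which $A\in\SLpm$ acts by $S\mapsto AS\,\tr{A}$.
This is the Klein model. Its boundary is identified with $\R\mathbf{P}^1$ by
$[v]\mapsto[v\,\tr{v}]$, and its isometry group is $\SLpm/\{\pm\id\}$.

The map $(v|w)\mapsto[v,1;w,1]$ identifies $\SL$ with $Y$, and hence
$\UT\HH=\mathrm{PSL}_2(\R)$ with $\{\pm\id\}\backslash Y$. The unit vector $(v|w)$
is based at $[v\,\tr{v}+w\,\tr{w}]$, and its geodesic goes from $[w]$ to $[v]$. It
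follows that $\SLpm$ acts on $Y$ through the differentials of the isometries. The
flow $\psi^t$ is the right multiplication by $\Diag(\e^{t/2},\e^{-t/2})$, which is
the geodesic flow. The $\alpha$-leaves $t\mapsto(v|w+tv)$ and the $\beta$-leaves
$t\mapsto(v+tw|w)$ are the stable and the unstable horocycles.

For a hyperbolic surface $\Sigma$, we denote from now on by $\Gamma\subset\SLpm$
the \emph{full} preimage of its group of deck transformations. Then
$-\id\in\Gamma$, and $(\UT\Sigma,\Lm_\Sigma,g^t)$ is the quotient $\Gamma\backslash Y$
with the path structure and the flow induced from $\Xhat$.

\begin{lemma}\label{lemq}
There is a continuous map $q\colon\Xhat\to\Hbar$ such that
\[
q[v,s;w,u]=[u^2\,v\,\tr{v}+s^2\,w\,\tr{w}]\quad\text{if }(s,u)\neq(0,0).
\]
It is $\SLpm$-equivariant, and invariant under $\epsilon_\pm$ and $\kappa$. It is
the base-point projection on $Y$, it equals $[v]$ on $\{s=0\}$, and it equals $[w]$
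on $\{u=0\}$. For $[v]\in\partial\HH$, the set $q^{-1}[v]\cap\Ybar$ is the union of
the closures of the two arcs
\begin{equation}\label{eqarcs}
\{[v,0;cv,1]\mid c\in\R\},\qquad \{[cv,1;v,0]\mid c\in\R\}
\end{equation}
and of their images by $-\id$.
\end{lemma}
\begin{proof}
The matrix above is non-zero, since $u\neq0$ implies $v\neq0$ and $s\neq0$ implies
$w\neq0$. Its half-line does not depend on the representatives. If $s=u=0$ then $v$
and $w$ are non-zero and collinear, and we define $q$ as $[v]=[w]$. Near such a
point, the value of $q$ lies on the segment of the Klein disc joining $[v]$ to
$[w]$, which proves the continuity. The other claims follow from the formula and
from \eqref{eqincidence}.
\end{proof}

\subsection{The standard extension}

Let $\Ohat=q^{-1}(\Hbar\setminus\Lambda)$. This open set is invariant under
$\Gamma$, $\epsilon_\pm$ and $\kappa$. It is also invariant under $(\psi^t)$, since
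$q\circ\psi^t=q$ on $q^{-1}(\partial\HH)=\{su=0\}$. We define
\[
N_\Sigma=\Gamma\backslash Y=\UT\Sigma
\quad\subset\quad
\Nbar_\Sigma=\Gamma\backslash(\Ybar\cap\Ohat)
\quad\subset\quad
W_\Sigma=\Gamma\backslash\Ohat,
\]
and we usually omit the index $\Sigma$.

\begin{proposition}\label{propstandard}
\begin{enumerate}
\item $\Gamma$ acts freely and properly on $\Ohat$. The map $q$ induces a proper
map $q\colon W\to\Sbar$, and $q(\Nbar)=\Sbar$.
\item If $\Nbar$ is compact, then $\Sigma$ is convex cocompact.
\item If $\Sigma$ is convex cocompact, then $W$ is a geometrico-dynamical
compactification of $(\UT\Sigma,\Lm_\Sigma,g^t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The torsion-free discrete group $\Gamma/\{\pm\id\}$ acts properly, hence freely, on
$\Hbar\setminus\Lambda$. The map $q\colon\Ohat\to\Hbar\setminus\Lambda$ is
equivariant, and it is proper since $\Xhat$ is compact. Finally $-\id$ has no fixed
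point in $\Xhat$, as $v$ and $w$ never vanish together. With $q(\Ybar)=\Hbar$, this
proves the first claim. The other two follow, because the path structure and the
flow $(\psi^t)$ descend to $W$.
\end{proof}

The maps $\epsilon_\pm$ and $\kappa$, the vector field $\Xm$ and the signs of $s$
and $u$ descend to $W$. So does the differential $ds$ along $\{s=0\}$, up to a
positive factor, and likewise $du$ along $\{u=0\}$. The boundary of $\Nbar$ is the
union of the two \emph{faces}
\[
\partial^+N=\Nbar\cap\{s=0\},\qquad \partial^-N=\Nbar\cap\{u=0\}.
\]
It contains the curves
\[
\Cm^+=\Nbar\cap\{w=0\},\qquad \Cm^-=\Nbar\cap\{v=0\},\qquad
\Delta=\partial^+N\cap\partial^-N.
\]
Let $B=\partial\Sbar$. By Lemma \ref{lemq}, $q$ maps $\Cm^\pm$ diffeomorphically
onto $B$, it maps $\Delta$ onto $B$, and each fibre of $q\colon\partial^\pm N\to B$
is an arc meeting $\Cm^\pm$. Since $\epsilon_+\epsilon_-$ coincides with
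$-\id\in\Gamma$ on $\{s=u=0\}$, we have
\begin{equation}\label{eqcorner}
\epsilon_+\epsilon_-=\id\quad\text{on }\Delta.
\end{equation}
This relation will be responsible for the parity condition of Theorem \ref{thmC}.

\begin{remark}\label{remflip}
If $\iota\colon N\to(M,E^\alpha,E^\beta)$ is a compactification, then so is
$\iota\circ\kappa\colon N\to(M,E^\beta,E^\alpha)$, the time of the flow being
reversed. Any statement about $\partial^+N$ and positive times thus has a
counterpart about $\partial^-N$ and negative times.
\end{remark}

\section{Rigidity at the boundary}\label{secrigidity}

In this section $\Sigma$ is an arbitrary non-compact hyperbolic surface, and
$\iota\colon N\to M$ is a compactification. We denote by $f\colon Y\to M$ the lift
of $\iota$. This is a $\Gamma$-invariant local isomorphism, and a covering onto
$\iota(N)$.

\subsection{Cartan connections and visual metrics}

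We use the following classical results, which go back to Cartan. See
\cite[Proposition 1.5.2, Theorem 3.1.14 and \S 4.2.3]{CS} or \cite[\S 2]{MM2}. We
denote by $\mathfrak{g}$ and $\mathfrak{p}$ the Lie algebras of $G$ and $P$.

\begin{fact}\label{factCartan}
\begin{enumerate}
\item A path structure on a manifold $M$ determines a principal $P$-bundle
$\Gm_M\to M$ with a Cartan connection $\omega$. This is a $\mathfrak{g}$-valued
one-form which is an isomorphism at each point, reproduces the generators of the
action of $P$, and satisfies $R_p^*\omega=\mathrm{Ad}(p^{-1})\omega$. For $\X$, one
obtains $G\to G/P$ with the Maurer--Cartan form $\omega_G$.
\item A local isomorphism of path structures lifts to a unique morphism of
$P$-bundles preserving the Cartan connections.
\item A path structure is \emph{flat}, that is locally isomorphic to $\X$, if and
only if $d\omega+\frac12[\omega,\omega]=0$.
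\item A local isomorphism from a connected open subset of $\X$ to $\X$ is the
restriction of a unique element of $G$.
\end{enumerate}
\end{fact}

Let $K=\mathrm{PO}(3)$, with Lie algebra $\mathfrak{k}$. The symmetric space
$\Sm=G/K$ is the space of Euclidean structures of $\R^3$ up to scale, and we denote
its base point by $z_0$. Any $z\in\Sm$ identifies $\Xhat$ with the set of pairs
$(d,n)$ of orthogonal unit vectors. The product of two unit spheres then induces a
Riemannian metric $|\cdot|_z$ on $\Xhat$, which we call the \emph{visual metric} of
$z$. We speak of $z$-lengths and of $z$-balls. These metrics descend to $\X$, where
they satisfy $|g_*\xi|_{gz}=|\xi|_z$ for $g\in G$.

Endow $\Sm$ with a $G$-invariant Riemannian metric. By equivariance and by
compactness of $\X$, the functions $z\mapsto\ln|\xi|_z$, for $\xi\neq0$, have
uniformly bounded differentials. We rescale the metric of $\Sm$ so that
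\begin{equation}\label{eqvisual}
|\xi|_{z'}\leq\e^{\dist(z,z')}|\xi|_z
\quad\text{for all }z,z'\in\Sm\text{ and }\xi\in\mathrm{T}\Xhat.
\end{equation}

The group $Z=K\cap P$ is finite. By the Iwasawa decomposition, $P/Z$ is
diffeomorphic to $\Sm$, and $gZ\mapsto(gP,gK)$ is a diffeomorphism from $G/Z$ to
$\X\times\Sm$. The bundle $\Gm_M/Z\to M$ has contractible fibres, and we fix a
smooth section $\tau$ of it. The Cartan bundle of $Y$ is
\[
\Gm_Y=\{(x,g)\in Y\times G\mid \pi(x)=gP\},
\quad\text{so that}\quad \Gm_Y/Z=Y\times\Sm.
\]
The lift $\hat f\colon\Gm_Y\to\Gm_M$ of $f$ induces a map $Y\times\Sm\to\Gm_M/Z$,
still denoted by $\hat f$, which is a diffeomorphism on each fibre. We can thus
define a smooth map $z\colon Y\to\Sm$ by
\begin{equation}\label{eqdefz}
\hat f(x,z(x))=\tau(f(x)).
\end{equation}

\begin{lemma}\label{lemz}
The map $z$ is $\Gamma$-equivariant. There exist a Riemannian metric $\|\cdot\|$ on
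$M$ and a constant $C>0$ such that, for any $x\in Y$ and $\xi\in\mathrm{T}_xY$,
\[
\|\D f(\xi)\|=|\xi|_{z(x)}
\qquad\text{and}\qquad
|\D z(\xi)|\leq C\,|\xi|_{z(x)}.
\]
\end{lemma}
\begin{proof}
By uniqueness of lifts, $\hat f(\gamma x,\gamma g)=\hat f(x,g)$ for
$\gamma\in\Gamma$, and so $z$ is equivariant. The spaces
$\mathfrak{g}/\mathfrak{p}=\mathrm{T}_P\X$ and
$\mathfrak{g}/\mathfrak{k}=\mathrm{T}_{z_0}\Sm$ have $Z$-invariant Euclidean norms,
given by $|\cdot|_{z_0}$ and by the metric of $\Sm$. For any path structure, the
seminorms
\[
\nu_1=|\omega\bmod\mathfrak{p}|,\qquad \nu_2=|\omega\bmod\mathfrak{k}|
\]
therefore descend to the tangent bundle of $\Gm/Z$, and $\hat f$ preserves them. For
a vector $(\xi,\zeta)$ tangent to $Y\times\Sm$ at $(x,z)$, the left-invariance of
$\omega_G$ gives $\nu_1(\xi,\zeta)=|\xi|_z$ and $\nu_2(\xi,\zeta)=|\zeta|$.

Since $\nu_1$ only vanishes on vertical vectors, $\|\cdot\|=\nu_1\circ\D\tau$ is a
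Riemannian metric on $M$. By compactness of $M$, we have
$\nu_2\circ\D\tau\leq C\|\cdot\|$ for some $C>0$. We conclude by applying $\nu_1$
and $\nu_2$ to the derivative of \eqref{eqdefz}.
\end{proof}

We set $r=1/(2C)$. Paths are assumed to be piecewise $\Cm^1$.

\begin{lemma}\label{lemGronwall}
If $x$ and $y$ are joined by a path in $Y$ of $z(x)$-length at most $r$, then
$\dist(z(x),z(y))\leq\ln2$.
\end{lemma}
\begin{proof}
Let $c\colon[0,1]\to Y$ be such a path, with $c(0)=x$. Let $\lambda(t)$ be the
length of $f\circ c|_{[0,t]}$ in $M$. Lemma \ref{lemz} gives
$\dist(z(x),z(c(t)))\leq C\lambda(t)$, and hence by \eqref{eqvisual}
\[
\lambda'(t)=|c'(t)|_{z(c(t))}\leq\e^{C\lambda(t)}|c'(t)|_{z(x)}.
\]
Integrating, we get $1-\e^{-C\lambda(1)}\leq Cr=\frac12$, that is
$C\lambda(1)\leq\ln2$.
\end{proof}

\subsection{Uniform thickness}

The next lemma only concerns the domain $Y$. Its point is that $\delta$ does not
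depend on $z$, although $\Sm$ is not compact.

\begin{lemma}\label{lemthick}
For any $\rho\in(0,1]$, there exists $\delta\in(0,\rho]$ with the following
property. For all $z\in\Sm$ and $x\in Y$, some path in $Y$ of $z$-length at most
$3\rho$ joins $x$ to the centre of a closed $z$-ball of radius $\delta$ contained
in $Y$.
\end{lemma}
\begin{proof}
Using a Euclidean structure representing $z$, we identify $\Xhat$ with the set of
positive orthonormal frames $(d,m,n)$. For a vector $a\in\R^3$, we denote by $a_d$,
$a_m$, $a_n$ its coordinates in the frame. There are two unit vectors $a^+$ and
$a^-$, depending on $z$, such that
\[
Y=\{a^+_d>0,\ a^-_n>0\}.
\]
We call \emph{$\alpha$-move} a rotation of $(m,n)$ fixing $d$, and
\emph{$\beta$-move} a rotation of $(d,m)$ fixing $n$. A move of angle $\theta$ is a
path of $z$-length $|\theta|$. Let $c=\sin(\rho/10)$.

We claim that from any point of $Y$, there is an $\alpha$-move of length at most
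$\rho$ which stays in $Y$, and after which
\begin{equation}\label{eqmove}
\min(|a_m|,|a_n|)\geq c\sqrt{a_m^2+a_n^2}\qquad\text{for }a=a^+\text{ and }a=a^-.
\end{equation}
Indeed, a move of angle $\theta$ does not change $a^+_d$, and it replaces $a^-_n$ by
$a^-_n\cos\theta+a^-_m\sin\theta$. As $\rho<\pi/2$, this stays positive on one of
the intervals $[0,\rho]$ and $[-\rho,0]$, which we call $J$. For $a=a^\pm$, the
number $R=\sqrt{a_m^2+a_n^2}$ is constant during the move, and each of $a_m$ and
$a_n$ has the form $R\sin(\theta-\theta_0)$. Its modulus is at least $cR$, unless
$\theta$ is at distance less than $\rho/10$ from $\theta_0+\pi\Z$. Each of the four
functions $a^\pm_m$, $a^\pm_n$ thus excludes a subset of $J$ of measure at most
$\rho/5$, and the claim follows. The same claim holds for $\beta$-moves, with
$(a_d,a_m)$ in place of $(a_m,a_n)$ in \eqref{eqmove}.

Starting from $x$, we perform three such moves, of types $\alpha$, $\beta$ and
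$\alpha$. Let $a=a^\pm$. After the first move,
$a_d^2+a_m^2\geq a_d^2+c^2(1-a_d^2)\geq c^2$. After the second one, $|a_d|\geq c^2$
and $|a_m|\geq c^2$. After the third one, $|a_d|\geq c^2$ and $|a_n|\geq c^3$. We
have not left $Y$, so both $a^+_d$ and $a^-_n$ are at least $c^3$ at the endpoint.
These two functions are $1$-Lipschitz for the visual metric of $z$, and we can take
$\delta=c^3/2$.
\end{proof}

\begin{proposition}\label{propbounded}
There exists $R>0$ such that $\dist(z(x),\Gamma z_0)\leq R$ for all $x\in Y$.
\end{proposition}
\begin{proof}
Let $\delta$ be given by Lemma \ref{lemthick} for $\rho=\min(1,r/4)$. Let
$M_\delta$ be the set of points of $M$ at distance at least $\delta/2$ from
$M\setminus\iota(N)$. This is a compact subset of $\iota(N)$. Since $\iota$ is a
homeomorphism onto its image, there is a compact set $L\subset Y$ such that
$f^{-1}(M_\delta)\subset\Gamma L$.

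Let $x\in Y$. Lemma \ref{lemthick}, applied with $z=z(x)$, gives a point $y$ and a
closed $z(x)$-ball $\mathcal{B}\subset Y$ of centre $y$ and radius $\delta$. Each
point of $\mathcal{B}$ is joined to $x$ by a path in $Y$ of $z(x)$-length at most
$4\rho\leq r$. By Lemmas \ref{lemz} and \ref{lemGronwall} and by \eqref{eqvisual},
we get $\dist(z(x),z(y))\leq\ln2$, and
\[
\|\D f(\xi)\|\geq\tfrac12|\xi|_{z(x)}
\quad\text{for any vector $\xi$ based in }\mathcal{B}.
\]
We claim that $f(y)\in M_\delta$. Otherwise, there is a path $c\colon[0,1]\to M$ of
length less than $\delta/2$ such that $c(0)=f(y)$, $c([0,1))\subset\iota(N)$ and
$c(1)\notin\iota(N)$. Lift $c|_{[0,1)}$ from $y$ through the covering
$f\colon Y\to\iota(N)$. By the last inequality, the lift cannot leave
$\mathcal{B}$. Hence $c(1)$ lies in the compact set $f(\mathcal{B})\subset\iota(N)$,
which is a contradiction.

Therefore $y\in\Gamma L$, and $z(x)$ is at distance at most $\ln2$ from
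$\Gamma z(L)$. This proves the statement, because $z(L)$ is compact.
\end{proof}

\subsection{Extension of the embedding and proofs of Theorems \ref{thmA} and
\ref{thmB}}\label{parextension}

Let $U$ be the set of points of $\Ybar$ having a neighbourhood $V$ such that $z$ is
bounded on $V\cap Y$. It is open in $\Ybar$ and $\Gamma$-invariant.

\begin{proposition}\label{propU}
We have $U=\Ybar\cap\Ohat$, and $\Nbar$ is compact.
\end{proposition}
\begin{proof}
We first show that $U\subset\Ohat$. Let $p\in\Lambda$. As $\Gamma\cap\SL$ has finite
index in $\Gamma$, it contains a sequence $(\gamma_k)$ such that
$[\gamma_k\,\tr{\gamma_k}]\to p$ in $\Hbar$. Write
$\gamma_k=R_k\Diag(\lambda_k,\lambda_k^{-1})S_k^{-1}$, where $R_k$ and $S_k$ are
rotations and $\lambda_k\to+\infty$. After extraction, the first column of $R_k$
converges to a vector $v$, and $p=[v]$. For $c\in\R$, the sequences
\[
y_k=S_k\begin{pmatrix}1&c/\lambda_k\\0&1\end{pmatrix},\qquad
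y'_k=S_k\begin{pmatrix}c/\lambda_k&1\\-1&0\end{pmatrix}
\]
stay in a compact subset of $\SL=Y$, while in $\Xhat$ we have
\[
\gamma_ky_k=R_k\begin{pmatrix}\lambda_k&c\\0&\lambda_k^{-1}\end{pmatrix}
\to[v,0;cv,1],\qquad
\gamma_ky'_k=R_k\begin{pmatrix}c&\lambda_k\\-\lambda_k^{-1}&0\end{pmatrix}
\to[cv,1;v,0].
\]
Since $G$ acts properly on $\Sm$, the sequences $z(\gamma_ky_k)=\gamma_kz(y_k)$ and
$z(\gamma_ky'_k)=\gamma_kz(y'_k)$ go to infinity. So $U$ misses the two arcs
\eqref{eqarcs}. Being open and invariant under $-\id$, it misses $q^{-1}(p)$ by
Lemma \ref{lemq}.

Now let $D=\{x\in Y\mid\dist(z(x),z_0)\leq R\}$, so that $\Gamma D=Y$ by Proposition
\ref{propbounded}. We show that the closure $\overline{D}$ of $D$ in $\Ybar$ is
contained in $U$. As $\Ybar$ is a manifold with corners, any $x\in\overline{D}$ has a
neighbourhood $V$ such that any two points of $V\cap Y$ are joined by a path in $Y$ of
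$z_0$-length at most $\e^{-R}r$. Choose $x'\in V\cap D$. By \eqref{eqvisual} these
paths have $z(x')$-length at most $r$. Lemma \ref{lemGronwall} then shows that
$z(V\cap Y)$ lies in the ball of centre $z(x')$ and radius $\ln2$. Hence $x\in U$.

Thus $\overline{D}$ is a compact subset of $\Ybar\cap\Ohat$. Its projection to the
Hausdorff space $\Nbar$ is compact and contains the dense subset $N$, so it is equal
to $\Nbar$. Therefore $\Nbar$ is compact, and
$\Ybar\cap\Ohat=\Gamma\overline{D}\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition \ref{propstandard} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is
trivial. Propositions \ref{propU} and \ref{propstandard} give $(1)\Rightarrow(3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We already know that $\Nbar$ is compact. Let $x\in\Ybar\cap\Ohat=U$. Choose a small
coordinate neighbourhood $V$ of $x$ in $\Xhat$, such that $V\cap Y$ is convex and $z$
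is bounded on it. Choose also a smooth map $g$ from a neighbourhood of the closure of
$V$ to $G$, such that $g(y)P=\pi(y)$. For $y\in V\cap Y$, set
\[
\Phi(y)=\hat f(y,g(y))\in\Gm_M.
\]
We can write $z(y)=g(y)p(y)K$ with $p(y)\in P$. As $P\to\Sm$ is a finite covering and
$z$ is bounded, $p(y)$ stays in a compact subset of $P$. By \eqref{eqdefz},
$\Phi(y)p(y)$ lies in the preimage of $\tau(M)$ in $\Gm_M$, which is compact. The
image of $\Phi$ is thus relatively compact. Since $\hat f$ preserves the Cartan
connections, we have
\begin{equation}\label{eqODE}
\D_y\Phi=(\omega_{\Phi(y)})^{-1}\circ(g^*\omega_G)_y.
\end{equation}
Hence $\D\Phi$ is bounded. So $\Phi$ is Lipschitz, and extends continuously to
$V\cap\Ybar$. By differentiating \eqref{eqODE} in charts, we see that each partial
derivative of $\Phi$, of any order, is a smooth function of $(y,\Phi(y))$. All of them
therefore extend continuously. Thus $\Phi$ and its projection $f$ are smooth on
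$V\cap\Ybar$.

By Lemma \ref{lemz} and the boundedness of $z$, the ratio $\|\D f(\xi)\|/|\xi|_{z_0}$
is bounded away from zero on $V\cap Y$. The extension is thus an immersion, and it
preserves the path structures by continuity. These local extensions define a
$\Gamma$-invariant map on $\Ybar\cap\Ohat$, which induces $\ibar\colon\Nbar\to M$.

By compactness, $\ibar(\Nbar)$ is the closure of $\iota(N)$. Suppose that $x_k\in N$
tends to $x\in\Nbar$, and that $\ibar(x)=\iota(y)$ with $y\in N$. As $\iota$ is a
homeomorphism onto its image, $x_k\to y$, and so $x\in N$. Hence
$\ibar(\partial\Nbar)$ is disjoint from $\iota(N)$, and is equal to its boundary.
\end{proof}

\section{Compactifications with a dense copy}\label{secdense}

In this section, $\Sigma$ is a disjoint union of finitely many non-compact convex
cocompact surfaces. The spaces $N$, $\Nbar$, $W$, $\Sbar$ and $B$ are the disjoint
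unions of those of its components. Theorem \ref{thmB} applies to each component.

\subsection{Isometries of the ends}

The ends of $\Sigma$ correspond to the circles $b$ which form $B$. Such a circle is
the quotient of a component $I$ of $\partial\HH\setminus\Lambda$ by its stabilizer
$\Gamma_I$. We denote the length of the end by $\ell(b)$. There are two cases.
\begin{itemize}
\item If the component of $\Sigma$ is $\HH$, then $I=\partial\HH$,
$\Gamma_I=\{\pm\id\}$ and $\ell(b)=0$. We set $H_I=\Hbar$.
\item Otherwise, $I$ is an open arc. The group $\Gamma_I$ is generated by $-\id$ and by
a matrix with eigenvalues $\e^{\pm\ell(b)/2}$, whose eigenlines are the endpoints of
$I$. We denote by $H_I$ the union of $I$ and of the open half-plane that it bounds.
\end{itemize}
The sets $\Fm_b=\Gamma_I\backslash H_I$ are pairwise disjoint open neighbourhoods of
the circles $b$ in $\Sbar$. We set
\[
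\Fm=\bigcup_b\Fm_b,\qquad O=q^{-1}(\Fm)\subset W,\qquad \Tm=q^{-1}(B)=\{su=0\}\subset O.
\]

An \emph{isometry} from $\Fm_b$ to $\Fm_{b'}$ is a map induced by some $A\in\SLpm$
such that $A(I)=I'$ and $A\Gamma_IA^{-1}=\Gamma_{I'}$. There is one if and only if
$\ell(b)=\ell(b')$. The restriction of the isometry to $b$ determines $A$ up to
$\Gamma_{I'}$, and hence determines the isometry. Since
$q^{-1}(\Fm_b)=\Gamma_I\backslash q^{-1}(H_I)$, the group of isometries of $\Fm$ acts
on $O$ by automorphisms of the path structure, and $q$ is equivariant. This action
commutes with $\epsilon_\pm$, and it preserves $\Xm$ and the signs of $s$ and $u$.

Each $\Fm_b$ has an isometric involution without fixed point on $b$, which we call a
\emph{half-turn}. It is the translation of length $\ell(b)/2$ along the axis if
$\ell(b)>0$, and a rotation of angle $\pi$ if $\ell(b)=0$.

\subsection{Gluing the ends in pairs}

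\begin{proposition}\label{propgluing}
Assume that $\ell$ takes each of its values on an even number of components of $B$.
Then $N$ has a geometrico-dynamical compactification in which it is dense.
\end{proposition}
\begin{proof}
Partition the components of $B$ into pairs $\{b,b'\}$ with $\ell(b)=\ell(b')$. Let
$\sigma_+$ be an isometric involution of $\Fm$ exchanging $\Fm_b$ and $\Fm_{b'}$ for
each pair. Define $\sigma_-$ as a half-turn on $\Fm_b$, and as its conjugate by
$\sigma_+$ on $\Fm_{b'}$. The involutions $\sigma_+$ and $\sigma_-$ commute, and none
of $\sigma_+$, $\sigma_-$, $\sigma_+\sigma_-$ has a fixed point on $B$. Consider the
group
\[
\mathbf{V}=\langle\epsilon_+\sigma_+,\ \epsilon_-\sigma_-\rangle\simeq(\Z/2\Z)^2
\]
of automorphisms of $O$. It acts freely on $\Tm$, because $q\circ\epsilon_\pm=q$ and
because its induced action on $B$ is free. It also permutes simply transitively the
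four subsets of $O\setminus\Tm$ defined by the signs of $s$ and $u$, one of which is
$N\cap O$. Therefore $O/\mathbf{V}$ is a manifold, and $N\cap O$ embeds in it as the
complement of $\Tm/\mathbf{V}$.

Let $M$ be obtained by gluing $N$ and $O/\mathbf{V}$ along $N\cap O$. To see that $M$
is Hausdorff, it suffices to separate $N\setminus O$ from $\Tm/\mathbf{V}$. The compact
set $\Tm$ has a compact $\mathbf{V}$-invariant neighbourhood $O'$ in $O$, and the open
sets $N\setminus O'$ and $(\Int O')/\mathbf{V}$ do so. Each $\mathbf{V}$-orbit meets
$\Nbar$, so the natural continuous map $\Nbar\to M$ is onto. Hence $M$ is a closed
manifold in which $N$ is dense.

The path structure and the vector field $\Xm$ are $\mathbf{V}$-invariant, and descend
to $M$. The resulting vector field is complete since $M$ is compact. Its flow preserves
the path structure and extends the geodesic flow of $N$.
\end{proof}

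\subsection{Pairings of the faces}

Conversely, let $\iota\colon N\to M$ be any compactification with dense image. We do
not assume that the flow extends. We will show that $M$ is obtained by gluing each face
of $\Nbar$ to itself, and then examine the corners, as one does for the edge cycles in
Poincar\'e's polyhedron theorem.

By Theorem \ref{thmB}, $\ibar\colon\Nbar\to M$ is a surjective immersion. Its fibres
are finite, and those above $M\setminus\iota(N)$ lie in $\partial\Nbar$. By
compactness, $\ibar$ maps any neighbourhood of a fibre $\ibar^{-1}(y)$ onto a
neighbourhood of $y$.

The curvature of $M$ vanishes above a dense subset, so $M$ is flat. We use three
consequences of Fact \ref{factCartan}(4). First, two local isomorphisms from a
connected flat manifold to a flat manifold are equal if they have the same germ at one
point. Second, any germ of isomorphism of $\Xhat$ is the germ of a unique automorphism
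of the form $\epsilon g$, with $\epsilon\in\langle\epsilon_+,\epsilon_-\rangle$ and
$g\in\GL$. Third, at any $x\in\Nbar$, the map $\ibar$ extends to a unique germ of
isomorphism
\[
\iota_x\colon(W,x)\to(M,\ibar(x)).
\]
Indeed, $x$ has arbitrarily small neighbourhoods $V$ such that $V\cap N$ is connected.
In flat charts, $\ibar$ agrees with one element of $G$ on $V\cap N$, and hence on
$V\cap\Nbar$. A representative of $\iota_x$ also represents $\iota_{x'}$ for all
$x'\in\Nbar$ close to $x$.

For $x\in\partial\Nbar$, let $Q_x\subset\mathrm{T}_{\ibar(x)}M$ be the image by
$\D\ibar$ of the open cone of inward vectors. Then
\begin{equation}\label{eqcones}
Q_x\cap Q_{x'}=\varnothing\quad\text{if }x\neq x'\text{ and }\ibar(x)=\ibar(x').
\end{equation}
Otherwise, a short curve tangent to a vector of this intersection would contain points
having one preimage in $N$ near $x$ and another one near $x'$.

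\begin{lemma}\label{leminvolution}
For $x\in\Cm^+$, the fibre of $\ibar$ through $x$ has exactly one other point
$\sigma_+(x)$, and this point belongs to $\Cm^+$. The germ
$\theta_x=\iota_{\sigma_+(x)}^{-1}\circ\iota_x$ maps $\{s=0\}$ to $\{s=0\}$ and
$\{s>0\}$ to $\{s<0\}$. It agrees with $\sigma_+$ on $\Cm^+$ near $x$. In particular,
$\sigma_+$ is a smooth involution of $\Cm^+\simeq B$ without fixed point.
\end{lemma}
\begin{proof}
Let $y=\ibar(x)$. By Lemma \ref{lemcorners}, $Q_x$ is a half-space bounded by the
contact plane at $y$. The image of a small neighbourhood of $x$ in $\Nbar$ is not a
neighbourhood of $y$, so the fibre contains a point $x'\neq x$. The cone $Q_{x'}$ is
open and disjoint from $Q_x$, hence disjoint from the contact plane. By Lemma
\ref{lemcorners}, $x'\in\Cm^+\cup\Cm^-$ and $Q_{x'}=-Q_x$. By \eqref{eqcones}, the fibre
has no third point.

Near $y$, the images of small neighbourhoods of $x$ and $x'$ are two domains with smooth
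boundary. They have disjoint interiors and they cover a neighbourhood of $y$, so their
boundaries coincide near $y$. This common boundary is everywhere tangent to $E^\alpha$.
If $x'$ were in $\Cm^-$, it would also be everywhere tangent to $E^\beta$, which the
contact condition forbids. Thus $x'\in\Cm^+$, and $\theta_x$ preserves $\{s=0\}$ and
exchanges its sides. By Lemma \ref{lemcorners}(2), it maps $\Cm^+$ to $\Cm^+$ near $x$.
As $\ibar\circ\theta_x=\ibar$ there, it agrees with $\sigma_+$.
\end{proof}

\begin{lemma}\label{lempairing}
The involution $\sigma_+$ of $B$ extends to an isometry of $\Fm$. There are real numbers
$t_b$ such that the local isomorphism $\Theta_+\colon O\to W$, equal to
$\epsilon_+\psi^{t_b}\sigma_+$ on each $q^{-1}(\Fm_b)$, preserves $\partial^+N$ and
satisfies
\begin{equation}\label{eqpairing}
\iota_{\Theta_+(x)}\circ\Theta_+=\iota_x\quad\text{for all }x\in\partial^+N.
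\end{equation}
\end{lemma}
\begin{proof}
Let $b$ be a component of $B$, and $b'=\sigma_+(b)$. Let $c\colon[0,1]\to\Cm^+$ be a loop
going once around the circle above $b$. Then $c'=\sigma_+\circ c$ goes once around the
circle above $b'$. Choose lifts $\tilde c$ and $\tilde c'$ in $\Xhat$, and let $I$ and
$I'$ be the components above $b$ and $b'$ containing their images by $q$. We have
$\tilde c(1)=\gamma\tilde c(0)$ and $\tilde c'(1)=\gamma'\tilde c'(0)$, with
$\gamma\in\Gamma_I$ and $\gamma'\in\Gamma_{I'}$. The path $\tilde c$ consists of points
$[v,0;0,1]$, that is of half-lines $\R_+v$ of $\R^2$. Hence $\gamma$ has eigenvalues
$\e^{\pm\ell(b)/2}$ if $\ell(b)>0$, and $\gamma=-\id$ if $\ell(b)=0$. In both cases
$\Gamma_I=\langle\gamma,-\id\rangle$, and $1$ is not an eigenvalue of $\gamma$. The same
holds for $\gamma'$.

The germ $\theta_{c(t)}$ lifts to a germ $(\Xhat,\tilde c(t))\to(\Xhat,\tilde c'(t))$,
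which extends to an automorphism of $\Xhat$. By Lemma \ref{leminvolution}, this
automorphism is a locally constant function of $t$. It is thus constant, and we denote it
by $\Theta=\epsilon g$. Comparing $t=0$ and $t=1$ gives
\begin{equation}\label{eqconjugacy}
\Theta\gamma\Theta^{-1}=\gamma'.
\end{equation}
As $\Theta$ maps an open piece of $\{s=0\}$ into $\{s=0\}$, the matrix $g$ preserves the
plane $\R^2\oplus0$. After multiplying $g$ by a scalar and changing $\epsilon$ accordingly,
we can assume that its last row is $(0,0,1)$. We then view $g$ as an affine map of $\R^2$.
By \eqref{eqconjugacy}, it conjugates the linear map $\gamma$ to the linear map $\gamma'$.
The origin is the only fixed point of each of them, so $g$ is linear. We write its linear
part as $\e^{t_b/2}A$ with $A\in\SLpm$, and we obtain
\[
\Theta=\epsilon\,\psi^{t_b}A,\qquad A\gamma A^{-1}=\gamma'.
\]
By Lemma \ref{leminvolution}, $\Theta$ maps the points of $Y$ close to $\tilde c(0)$ into
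$\{s<0,\ u>0\}$. Hence $\epsilon=\epsilon_+$.

It follows that $\ell(b)=\ell(b')$ and $A\Gamma_IA^{-1}=\Gamma_{I'}$. Moreover $A$ sends
$q(\tilde c(0))\in I$ to $q(\tilde c'(0))\in I'$, and it sends the endpoints of $I$, if
any, to those of $I'$. So $A(I)=I'$, and $A$ induces an isometry $\Fm_b\to\Fm_{b'}$
extending $\sigma_+$. The map $\Theta_+$ induced by the various $\Theta$ preserves
$\partial^+N=\{s=0,\ u\geq0\}$, and \eqref{eqpairing} holds on $\Cm^+$ by construction.

On a small connected neighbourhood of any point of $\partial^+N$, the two sides of
\eqref{eqpairing} are represented by two local isomorphisms. Either these are equal, or
they have the same germ nowhere. The set where \eqref{eqpairing} holds is therefore open
and closed in $\partial^+N$. It contains $\Cm^+$, which meets every component of
$\partial^+N$.
\end{proof}

By Remark \ref{remflip}, we obtain in the same way an isometry $\sigma_-$ of $\Fm$ which
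induces on $B$ an involution without fixed point, and a local isomorphism $\Theta_-$. The
latter has the form $\epsilon_-\psi^{t'_b}\sigma_-$ on $q^{-1}(\Fm_b)$, and satisfies
$\iota_{\Theta_-(x)}\circ\Theta_-=\iota_x$ for $x\in\partial^-N$. Both $\Theta_+$ and
$\Theta_-$ preserve $\Xm$ and $\Delta$.

\begin{lemma}\label{lemfibres}
\begin{enumerate}
\item For $x\in\partial^\pm N\setminus\Delta$, the fibre of $\ibar$ through $x$ is
$\{x,\Theta_\pm(x)\}$.
\item For $x\in\Delta$, this fibre consists of the four distinct points $x$,
$\Theta_+(x)$, $\Theta_-(x)$ and $\Theta_+\Theta_-(x)=\Theta_-\Theta_+(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All these points belong to the fibre, by \eqref{eqpairing} and its analogue for
$\Theta_-$. The same relations give their cones, since $\Theta_+$ changes the sign of $s$
only and $\Theta_-$ that of $u$ only. In the first case $Q_{\Theta_\pm(x)}=-Q_x$. In the
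second case, the cones of $x$, $\Theta_+(x)$ and $\Theta_-(x)$ are the respective images by
$\D_x\iota_x$ of
\[
\{ds>0,\ du>0\},\qquad\{ds<0,\ du>0\},\qquad\{ds>0,\ du<0\}.
\]
The cones of $\Theta_+\Theta_-(x)$ and of $\Theta_-\Theta_+(x)$ are both equal to the image
of $\{ds<0,\ du<0\}$. These last two points thus coincide by \eqref{eqcones}, and the four
points are distinct since their cones are. In both cases the union of the cones is dense in
$\mathrm{T}_{\ibar(x)}M$. By \eqref{eqcones}, the fibre has no other point.
\end{proof}

\begin{corollary}\label{corflow}
The geodesic flow of $\iota(N)$ extends to a flow of automorphisms of $(M,\Lm)$.
\end{corollary}
\begin{proof}
Let $y\in M$. By Lemma \ref{lemfibres}, by \eqref{eqpairing} and its analogue, and since
$\Theta_\pm$ preserve $\Xm$, the germ $(\iota_x)_*\Xm$ is the same for all
$x\in\ibar^{-1}(y)$. It agrees with $\iota_*\Xm$ on $\iota(N)$, because the points close to
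$y$ are images of points close to this fibre. So $\iota_*\Xm$ extends to a smooth
infinitesimal automorphism of $(M,\Lm)$, which is complete as $M$ is closed.
\end{proof}

\subsection{The parity condition and proof of Theorem \ref{thmC}}

\begin{proposition}\label{propparity}
If $N$ has a compactification with dense image, then $\ell$ takes each of its values on an
even number of components of $B$.
\end{proposition}
\begin{proof}
The flow $(\psi^t)$ is trivial on $\Delta$, and the isometries of $\Fm$ commute with
$\epsilon_\pm$. By \eqref{eqcorner}, we thus have $\Theta_+\Theta_-=\sigma_+\sigma_-$ and
$\Theta_-\Theta_+=\sigma_-\sigma_+$ on $\Delta$. By Lemma \ref{lemfibres}, $\sigma_+$ and
$\sigma_-$ commute on $\Delta$, and hence on $B=q(\Delta)$. By the same lemma,
$\sigma_+\sigma_-$ has no fixed point in $\Delta$.

The group $\langle\sigma_+,\sigma_-\rangle$ has order $2$ or $4$, and it permutes the
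components of $B$ of any given length. Suppose that there is an odd number of them. Then one
of them, say $b$, is preserved by both $\sigma_+$ and $\sigma_-$. These two involutions of
the circle $b$ have no fixed point, so they preserve its orientation. A finite group of
orientation-preserving homeomorphisms of a circle is cyclic, and contains at most one
involution. Hence $\sigma_+=\sigma_-$ on $b$. The isometry $\sigma_+\sigma_-$ is then the
identity of $\Fm_b$, and it fixes every point of the non-empty set $\Delta\cap q^{-1}(b)$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We apply Propositions \ref{propgluing} and \ref{propparity} and Corollary \ref{corflow} to
the disjoint union of $k$ copies of the given surface. A length occurring $m$ times in the
surface occurs $km$ times in this union. All the numbers $km$ are even if and only if $k$ is
even or all the numbers $m$ are even.
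\end{proof}

\begin{remark}
For $k=2$, one can pair each end of the first copy with the same end of the second copy. The
manifold given by Proposition \ref{propgluing} is then connected.
\end{remark}

\section{Dynamics at infinity and proof of Theorem \ref{thmD}}\label{secdynamics}

Let $(M,\Lm,\varphi^t)$ be a geometrico-dynamical compactification. By Theorems \ref{thmA}
and \ref{thmB}, $\Sigma$ is convex cocompact and $\iota$ extends to an immersion $\ibar$ of
the compact manifold $\Nbar$. By continuity, $\varphi^t\circ\ibar=\ibar\circ\psi^t$. Each claim
of Theorem \ref{thmD} can therefore be checked in $\Nbar$. For the second and third claims we
use, as in \cite[\S 4.4]{MM}, a chart in which the flow is linear.

\begin{proof}[Proof of Theorem \ref{thmD}]
1. Since $\ibar$ is an immersion, the fixed points in $\ibar(\Nbar)$ are the images of the
zeros of $\Xm$. By Lemma \ref{lemcorners}, these zeros form the closed one-manifold
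$\Cm^-\cup\Delta\cup\Cm^+$. It is not empty, because $\Sbar$ is compact and $\Sigma$ is not.

2. By Remark \ref{remflip}, it suffices to treat positive times, here and in the next claim.
Let $x\in N$ be represented by $[v,1;w,1]$. If $[v]\in\Lambda$, the corresponding geodesic ray
stays at bounded distance from the compact convex core, and $x\notin\Wm^+$. If
$[v]\notin\Lambda$, then
\[
\psi^t[v,1;w,1]=[v,\e^{-t/2};\e^{-t/2}w,1]\longrightarrow[v,0;0,1]\in\Ohat
\]
locally uniformly, and the orbit of $x$ converges to a point of $\Cm^+$. Thus $\Wm^+$ is defined
by the condition $[v]\notin\Lambda$. It is open and dense, since a limit set which is not the
whole circle is closed and nowhere dense.

3. Let $x\in\Wm^+$. After conjugating $\Gamma$ by a rotation, we can assume that a lift of $x$
lies in the image of the chart
\[
(x_1,x_2,x_3)\in\R^3\longmapsto[(1,x_1),\,x_2\,;\,(x_3,\,x_1x_3+x_2),\,1]\in\Xhat.
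\]
In this chart $Y=\{x_2>0\}$ and $\psi^t=\Diag(1,\e^{-t/2},\e^{-t/2})$. The line fields $E^c$,
$E^\alpha$ and $E^\beta$ are respectively spanned by
\[
\Xm=-\tfrac12(x_2\partial_2+x_3\partial_3),\qquad
\xi^\alpha=\partial_3,\qquad \xi^\beta=\partial_1-x_3\partial_2.
\]
Hence $\D\psi^t$ multiplies the Euclidean norms of $\Xm$ and $\xi^\alpha$ by $\e^{-t/2}$, whereas
$\D\psi^t(\xi^\beta)\to\partial_1$. The orbit converges to $(x_1,0,0)\in\Ohat$. Near this point,
the pullback of a Riemannian metric of $M$ is comparable to the Euclidean metric. This gives the
three rates.

4. Assume that such a line field exists for some $t\neq0$. We can suppose that $t>0$. Its pullback
$L$ by $\ibar$ is a continuous $\psi^t$-invariant line field on $\Nbar$, transverse to the contact
distribution. At $x\in\Wm^+$, in the above chart, it is spanned by a vector
$\Xm+a\xi^\alpha+a'\xi^\beta$. The images of this vector by $\D\psi^{kt}$ converge to $a'\partial_1$
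as $k\to+\infty$, and $\partial_1$ spans $E^\beta$ at the limit point. Transversality therefore
forces $a'=0$. So $L\subset E^c\oplus E^\alpha$ on $\Wm^+$, and symmetrically
$L\subset E^c\oplus E^\beta$ on $\Wm^-$. By density of $\Wm^+\cap\Wm^-$, we get $L=E^c$ on $N$. But
$E^c$ converges to $E^\alpha$ at any point $(x_1,0,x_3)\in\Ohat$ with $x_3\neq0$. This contradicts
the transversality of $L$.
\end{proof}

\begin{thebibliography}{GGKW15}

\bibitem[Bar10]{Ba}
T.~Barbot.
\newblock Three-dimensional Anosov flag manifolds.
\newblock {\em Geometry \& Topology}, 14(1):153--191, 2010.

\bibitem[\v{C}S09]{CS}
A.~\v{C}ap and J.~Slov\'ak.
\newblock {\em Parabolic geometries I. Background and general theory}.
\newblock Mathematical Surveys and Monographs 154, American Mathematical Society, 2009.

\bibitem[Eps84]{Ep}
C.~L. Epstein.
\newblock Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space.
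\newblock Preprint, Princeton University, 1984.

\bibitem[FMM24]{FM}
E.~Falbel and M.~Mion-Mouton.
\newblock Geometric surgeries of three-dimensional flag structures and non-uniformizable examples.
\newblock arXiv:2406.02053, 2024.

\bibitem[Fra08]{Fr}
C.~Frances.
\newblock Rigidity at the boundary for conformal structures and other Cartan geometries.
\newblock arXiv:0806.1008, 2008.

\bibitem[GGKW15]{GGKW}
F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard.
\newblock Compactification of certain Clifford--Klein forms of reductive homogeneous spaces.
\newblock arXiv:1506.03742, 2015.

\bibitem[GW12]{GW}
O.~Guichard and A.~Wienhard.
\newblock Anosov representations: domains of discontinuity and applications.
\newblock {\em Inventiones Mathematicae}, 190(2):357--438, 2012.

\bibitem[KLP18]{KLP}
M.~Kapovich, B.~Leeb and J.~Porti.
\newblock Dynamics on flag manifolds: domains of proper discontinuity and cocompactness.
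\newblock {\em Geometry \& Topology}, 22(1):157--234, 2018.

\bibitem[MM21]{MM}
M.~Mion-Mouton.
\newblock Geometrical compactifications of geodesic flows and path structures.
\newblock arXiv:2112.02900, 2021.

\bibitem[MM22]{MM2}
M.~Mion-Mouton.
\newblock Partially hyperbolic diffeomorphisms and Lagrangian contact structures.
\newblock {\em Ergodic Theory and Dynamical Systems}, 42, 2022.

\bibitem[ST18]{ST}
F.~Stecker and N.~Treib.
\newblock Domains of discontinuity in oriented flag manifolds.
\newblock arXiv:1806.04459, 2018.

\end{thebibliography}

\end{document}
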